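\documentclass[reqno,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\IH}{\mathbb{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\dd}{\mathop{}\!d}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\Id}{Id}

\begin{document}

\title[A Short Proof of Non-Autonomous Maximal Regularity]{A Short Proof of
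Fackler's Theorem on Non-Autonomous Maximal $L^p$-Regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Fackler's theorem on maximal $L^p$-regularity on UMD
spaces for operators with varying domains and fractional Sobolev regularity in
time. The solution is obtained by freezing the operators and summing finitely
many Neumann series in one fixed function space. The argument needs neither
pseudodifferential operators nor the Acquistapace--Terreni formula, and it is
the same for all $p\in(1,\infty)$.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the abstract Cauchy problem
\begin{equation*}\label{eq:nacp}\tag{NACP}
  \left\{
  \begin{aligned}
    \dot u(t)+A(t)u(t)&=f(t)\\
    u(0)&=u_0
  \end{aligned}
  \right.
\end{equation*}
for closed operators $(A(t))_{t\in[0,T]}$ on a complex Banach space $X$ whose
domains may vary with $t$. Fix $p\in(1,\infty)$. A \emph{solution} is a function
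$u\in W^{1,p}([0,T];X)$ with $u(0)=u_0$ such that, for almost every $t$, the
vector $u(t)$ lies in $D(A(t))$ and the equation holds. One speaks of
\emph{maximal $L^p$-regularity} if any $f\in L^p([0,T];X)$ and
$u_0\in(D(A(0)),X)_{1/p,p}$ admit exactly one solution and
\begin{equation}\label{eq:mr}
  \norm{u}_{W^{1,p}([0,T];X)}+\norm{A(\cdot)u(\cdot)}_{L^p([0,T];X)}
  \le C\bigl(\norm{f}_{L^p([0,T];X)}+\norm{u_0}_{(D(A(0)),X)_{1/p,p}}\bigr).
\end{equation}

For a constant operator on a UMD space, Weis~\cite{Wei01} characterized this
property by $\cR$-sectoriality. If only the domain is constant and the operators
depend continuously on time, one can freeze them on short intervals and treat
the error as a small perturbation, see Pr\"uss and Schnaubelt~\cite{PruSch01}.

Varying domains arise naturally from sesquilinear forms on Hilbert spaces. There
the threshold is half a derivative in time. Haak and Ouhabaz~\cite{HaaOuh15}
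work under a Dini condition that covers H\"older exponents above $\frac12$, and
for $p=2$ Dier and Zacher~\cite{DieZac17} need only $W^{\alpha,2}$-regularity
with $\alpha>\frac12$. Endpoint results under further hypotheses are proved
in~\cite{AusEge16} and~\cite{AchOuh19}. H\"older continuity of order $\frac12$
is not enough~\cite{Fac17}, not even for differential operators~\cite{Nie26}.

On UMD spaces, Fackler~\cite[Theorem~5.5]{Fac18} proved maximal $L^p$-regularity
under two hypotheses besides uniform $\cR$-sectoriality. The spaces $V$ and $W$
of orders $\theta$ and $\theta-1$ in the scale of $A(t)$ do not depend on $t$,
and the induced operators $\cA(t)\colon V\to W$ have $W^{\alpha,q}$-regularity
in time, where $\alpha>1-\theta$ and $q=\max\{p,\frac1{1-\theta}\}$. His proof
follows the route of~\cite{HieMon00} and~\cite{PorStr06}. It constructs a weak
solution, represents it by the formula of Acquistapace and
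Terreni~\cite{AcqTer87} and bootstraps its integrability. One term of the
formula is then estimated by duality, separately in three ranges of $p$. The
other requires $\cR$-bounds for a rough operator-valued symbol and the theorem
of Hyt\"onen and Portal~\cite{HytPor08} on pseudodifferential operators. The
later work of Bechtel~\cite{Bec22} on elliptic systems also rests on this
formula and on pseudodifferential operators.

Our purpose is to show that the freezing argument already gives the whole
theorem, provided it is run in the right space. Write $\IH^s(Y)$ for the
$Y$-valued functions with $s$ time derivatives in $L^p$ that start from zero.
The solution operator $G$ of a frozen equation maps both $L^p(X)$ and
$\IH^{1-\theta}(W)$ into
\[
  \cE=\IH^1(X)\cap\IH^{1-\theta}(V),
\]
and none of these spaces involves the varying domains. Multiplication by an
increment $B$ of $\cA$ over a short interval maps $\IH^{1-\theta}(V)$ into
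$\IH^{1-\theta}(W)$ with small norm. So $GB$ is a strict contraction on $\cE$.
We quote no result on non-autonomous equations. Harmonic analysis enters only
through Weis' theorem for one operator at a time and through the bounded
imaginary powers of $d/dt$.

The closest earlier arguments are those of Dier and Zacher~\cite{DieZac17} and
of Auscher and Egert~\cite{AusEge16}. The idea of controlling a fractional time
derivative of $u$ in $V$ by a commutator estimate is theirs. They work on
Hilbert spaces with $p=2$ and solve the equation by coercivity. What we add is
the combination of this idea with freezing, which makes coercivity unnecessary.

Section~\ref{sec:frozen} contains the estimate for $G$ and
Section~\ref{sec:mult} the estimate for $B$. The theorem is stated and proved in
Section~\ref{sec:main}, which closes with two variants.

\section{The Frozen Problem}\label{sec:frozen}

We first fix the setting, which is that of~\cite{Fac18}. Throughout, $X$ is a
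UMD space, that is, the Hilbert transform is bounded on $L^2(\IR;X)$. A set
$\mathcal T\subset\cB(X)$ has \emph{$\cR$-bound} at most $M$ if
$\mathbb E\norm{\sum_k\epsilon_kT_kx_k}\le M\,\mathbb E\norm{\sum_k\epsilon_kx_k}$
for all finite families $T_k\in\mathcal T$ and $x_k\in X$, where the
$\epsilon_k$ are independent symmetric random signs. Let
$\Sigma_\varphi=\{z\neq0:\abs{\arg z}<\varphi\}$.

\begin{definition}
The family $(A(t))_{t\in[0,T]}$ is \emph{uniformly $\cR$-sectorial} if there are
$\varphi\in(0,\frac\pi2)$ and $M>0$ such that, for each $t$, the spectrum of
$A(t)$ lies in $\overline{\Sigma_\varphi}$ and the set
$\{(1+\abs\lambda)(\lambda-A(t))^{-1}:\lambda\notin\overline{\Sigma_\varphi}\}$
has $\cR$-bound at most $M$.
\end{definition}

Each member $A$ of such a family is densely defined, because $X$ is reflexive.
Moreover, $\norm{A^{-1}}\le M$ and $-A$ generates an analytic semigroup. Let
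$X_{1,A}$ be $D(A)$ with the norm $\norm{Ax}$, let $X_{0,A}=X$, and let
$X_{-1,A}$ be the completion of $X$ for the norm $\norm{A^{-1}x}$. Then $A$
extends to an isometric isomorphism $A_{-1}\colon X\to X_{-1,A}$. As an operator
on $X_{-1,A}$, this extension is isometrically similar to $A$. For
$\eta\in(0,1)$ complex interpolation defines $X_{\pm\eta,A}=[X,X_{\pm1,A}]_\eta$.

\begin{definition}
Let $\theta\in(0,1]$. The family is \emph{$\theta$-stable} if there are Banach
spaces $V\hookrightarrow X\hookrightarrow W$ and $K\ge1$ such that
$X_{\theta,A(t)}=V$ and $X_{\theta-1,A(t)}=W$ for all $t\in[0,T]$, the norms
being equivalent up to the factor $K$.
\end{definition}

From now on the family is uniformly $\cR$-sectorial and $\theta$-stable, and we
put
\[
  \beta=1-\theta\in[0,1).
\]
By interpolation, $A_{-1}(t)$ restricts to an isomorphism
$\cA(t)\colon V\to W$. Since $\cA(t)$ is injective and extends $A(t)$, which
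maps onto $X$, we have
\begin{equation}\label{eq:domain}
  D(A(t))=\{x\in V:\cA(t)x\in X\}.
\end{equation}

We work on the larger interval $I=(-1,T+1)$. For a Banach space $Y$ we write
$L^p(Y)=L^p(I;Y)$ and extend its elements by zero to the left of $I$. The
Riemann--Liouville integrals on $L^p(Y)$ are $J^0=\Id$ and
\[
  (J^zg)(t)=\frac1{\Gamma(z)}\int_{-1}^t(t-s)^{z-1}g(s)\dd s\qquad(\Re z>0).
\]
They depend analytically on $z$ and satisfy $J^zJ^w=J^{z+w}$. In particular,
$J^s$ is injective for $s\in[0,1]$, because $J^{1-s}J^s=J^1$.

\begin{definition}
For $s\in[0,1]$ let $\IH^s(Y)=J^sL^p(Y)$ with the norm
$\norm{J^sg}_{\IH^s(Y)}=\norm g_{L^p(Y)}$. Let $\cE$ be the Banach space
$\IH^1(X)\cap\IH^\beta(V)$ with the sum of the two norms.
\end{definition}

Thus $\IH^1(Y)$ consists of the functions in $W^{1,p}(I;Y)$ that vanish at $-1$.
For $\sigma\in[0,T]$ and $g\in L^p(X_{-1,A(\sigma)})$ put
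\[
  (G_\sigma g)(t)=\int_{-1}^te^{-(t-s)A_{-1}(\sigma)}g(s)\dd s .
\]
To estimate this operator we use three classical results. Here $\partial=d/dt$.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item\label{it:weis}
  \emph{Autonomous maximal regularity}~\cite[Theorems~3.4 and~4.2]{Wei01}. The
  operator $G_\sigma$ maps $L^p(X)$ into $\IH^1(X)\cap L^p(X_{1,A(\sigma)})$,
  with a bound depending only on $X$, $p$ and $M$, and
  $(\partial+A(\sigma))G_\sigma=\Id$.
\item\label{it:dv}
  \emph{Imaginary powers of the derivative}~\cite[Theorem~3.1]{DorVen87}. On
  $L^p(X)$ the semigroup $J^z=\partial^{-z}$ extends strongly continuously to
  $\Re z\ge0$, and $\norm{J^z}\le C(X,p,T)\,e^{2\abs{\Im z}}$ for
  $0\le\Re z\le1$.
\item\label{it:stein}
  \emph{Stein interpolation}~\cite{Voi92}. Let $(E_0,E_1)$ and $(F_0,F_1)$ be
  interpolation couples, and let $S(z)\colon E_0\cap E_1\to F_0+F_1$ be linear
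  for $0\le\Re z\le1$. Suppose that for each $g\in E_0\cap E_1$ the function
  $S(\cdot)g$ is bounded and continuous on this strip and analytic inside, and
  that for $j=0,1$ the function $y\mapsto S(j+iy)g$ is continuous in $F_j$ with
  $\norm{S(j+iy)g}_{F_j}\le C\norm g_{E_j}$. Then
  $\norm{S(\eta)g}_{[F_0,F_1]_\eta}\le C\norm g_{[E_0,E_1]_\eta}$ for these $g$
  and all $\eta\in(0,1)$.
\end{enumerate}
We also recall that
$[L^p(Y_0),L^p(Y_1)]_\eta=L^p([Y_0,Y_1]_\eta)$ with equal
norms~\cite[Theorem~5.1.2]{BerLof76}.

The next result is a version of the well-known mixed derivative estimate. Its
counterpart for resolvents is~\cite[Lemma~6.9]{HHK06}, which
in~\cite[Lemma~3.5]{Fac18} is also derived by Stein interpolation.

\begin{proposition}\label{prop:frozen}
There is a constant $C_0=C_0(X,p,T,K,M)$ that bounds, for every
$\sigma\in[0,T]$, the norms of
\[
  G_\sigma\colon L^p(W)\to L^p(V),\qquad
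  G_\sigma\colon L^p(X)\to\cE,\qquad
  G_\sigma\colon\IH^\beta(W)\to\cE .
\]
Moreover, $(\partial+\cA(\sigma))G_\sigma g=g$ for all $g\in L^p(W)$.
\end{proposition}

\begin{proof}
For $\theta=1$ this is~\ref{it:weis}, so let $\theta<1$. Write $G=G_\sigma$ and
$X_j=X_{j,A(\sigma)}$. By similarity, \ref{it:weis} also holds for
$A_{-1}(\sigma)$ on $X_{-1}$. Hence
\[
  G\colon L^p(X_j)\to\IH^1(X_j)\cap L^p(X_{j+1})\qquad(j=-1,0)
\]
is bounded and $(\partial+A_{-1}(\sigma))G=\Id$. Interpolation gives
$G\colon L^p(W)\to L^p(V)$, and the last assertion follows.

The spaces $X_{\pm1}$ are isometric to $X$, so~\ref{it:dv} applies to them too.
Consider the bounded operators $\Phi(z)=J^z\partial G$ on $L^p(X_{-1})$. On the
boundary of the strip we have
\begin{align*}
  \Phi(iy)=J^{iy}\partial G&\colon L^p(X)\to L^p(X),\\
  \Phi(1+iy)=J^{iy}G&\colon L^p(X)\to L^p(X_1),\\
  \Phi(1+iy)=J^{iy}G&\colon L^p(X_{-1})\to L^p(X),
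\end{align*}
with norms at most $Ce^{2\abs y}$. By~\ref{it:dv} we may apply~\ref{it:stein} to
$e^{z^2}\Phi(z)$, pairing the first line once with the second and once with the
third. In both cases $E_0\cap E_1=F_0+F_1=L^p(X)$. We obtain bounds for
\begin{equation}\label{eq:mixed}
  \Phi(\theta)\colon L^p(X)\to L^p(V),\qquad
  \Phi(\beta)\colon L^p(W)\to L^p(X),
\end{equation}
where the second one extends from $L^p(X)$ to $L^p(W)$ by density.

Now $G=J^1\partial G$, and the convolutions $G$ and $J^\beta$ commute. Therefore
\begin{alignat*}{2}
  Gg&=J^1\Phi(0)g=J^\beta\Phi(\theta)g&\qquad&\text{for }g\in L^p(X),\\
  GJ^\beta g&=J^1\Phi(\beta)g=J^\beta Gg&&\text{for }g\in L^p(W).
\end{alignat*}
In each line the middle expression gives the bound in $\IH^1(X)$ and the last
one gives the bound in $\IH^\beta(V)$.
\end{proof}

\section{Multiplication by Small Increments}\label{sec:mult}

The arguments of this section are valid in all Banach spaces. For
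$\beta\in(0,1)$ and $\epsilon>0$ the truncated Marchaud derivative of
$v\in L^p(Y)$ is
\[
  (D_\epsilon v)(t)=c_\beta\int_\epsilon^\infty
  \frac{v(t)-v(t-h)}{h^{1+\beta}}\dd h,
  \qquad c_\beta=\frac{\beta}{\Gamma(1-\beta)} .
\]
The following description of $\IH^\beta$ and the kernel used to prove it are
classical for scalar functions~\cite[\S6 and \S13]{SKM93}.

\begin{lemma}\label{lem:marchaud}
Let $\beta\in(0,1)$ and $v,g\in L^p(Y)$. Then $v=J^\beta g$ if and only if
$D_\epsilon v\to g$ in $L^p(Y)$ as $\epsilon\downarrow0$.
\end{lemma}

\begin{proof}
Both implications follow once we know that
$D_\epsilon J^\beta=J^\beta D_\epsilon$ tends strongly to the identity. This
operator is the convolution with a scalar kernel on $(0,\infty)$ whose Laplace
transform at $\lambda>0$ is $m(\epsilon\lambda)$, where
\[
  m(\lambda)=c_\beta\int_\lambda^\infty\frac{1-e^{-h}}{h^{1+\beta}}\dd h.
  \qquad\text{Put}\qquad
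  k(t)=\frac{t^\beta-(t-1)_+^\beta}{\Gamma(\beta)\Gamma(1-\beta)\,t}.
\]
Then $k\in L^1(0,\infty)$, and $tk(t)$ has the Laplace transform
$c_\beta(1-e^{-\lambda})\lambda^{-1-\beta}=-m'(\lambda)$. As $m$ vanishes at
infinity, it is the Laplace transform of $k$, and $\int_0^\infty k=m(0)=1$. So
the kernel is the approximate identity $\epsilon^{-1}k(\cdot/\epsilon)$.
\end{proof}

This yields a product estimate, an $L^p$-analogue of the commutator lemma
in~\cite[Section~5]{DieZac17}.

\begin{lemma}\label{lem:product}
Let $\beta\in(0,1)$ and $r\in[p,\infty]$ with $\frac1r<\beta$. Let
$B\colon\IR\to\cB(V,W)$ be bounded and continuous with
\[
  N_r(B)\coloneqq\int_0^\infty\norm{B-B(\cdot-h)}_{L^r(\IR;\cB(V,W))}
  \frac{\dd h}{h^{1+\beta}}<\infty .
\]
Then pointwise multiplication by $B$ maps $\IH^\beta(V)$ into $\IH^\beta(W)$
with norm at most $\norm B_\infty+C(\beta,r,T)N_r(B)$.
\end{lemma}

\begin{proof}
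Let $v=J^\beta g$ with $g\in L^p(V)$, and define $\ell\in[p,\infty]$ by
$\frac1\ell=\frac1p-\frac1r$. Since $\frac1r<\beta$, the kernel $t^{\beta-1}$
lies in $L^{r'}(0,T+2)$. Young's inequality gives
$\norm v_{L^\ell(V)}\le C\norm g_{L^p(V)}$. We have
\[
  D_\epsilon(Bv)(t)=B(t)(D_\epsilon v)(t)
  +c_\beta\int_\epsilon^\infty\bigl(B(t)-B(t-h)\bigr)v(t-h)
  \frac{\dd h}{h^{1+\beta}} .
\]
By Lemma~\ref{lem:marchaud} the first term tends to $Bg$ in $L^p(W)$ as
$\epsilon\downarrow0$. By H\"older's inequality,
\[
  \norm{(B-B(\cdot-h))v(\cdot-h)}_{L^p(W)}
  \le\norm{B-B(\cdot-h)}_{L^r}\norm v_{L^\ell(V)} .
\]
So the second term converges in $L^p(W)$ as well, and its limit has norm at most
$c_\beta N_r(B)\norm v_{L^\ell(V)}$. The claim follows by applying
Lemma~\ref{lem:marchaud} to $Bv$.
\end{proof}

We now bring in the time regularity of the operators.

\begin{definition}
Let $\alpha\in(0,1)$ and $q\in(1,\infty)$. The space
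$\dot W^{\alpha,q}([a,b];Y)$ consists of the strongly measurable functions $F$
for which
\[
  \norm F_{\dot W^{\alpha,q}([a,b])}=\biggl(\int_a^b\int_a^b
  \frac{\norm{F(t)-F(s)}_Y^q}{\abs{t-s}^{1+\alpha q}}\dd s\dd t\biggr)^{1/q}
\]
is finite. For $q=\infty$ one uses the $\alpha$-H\"older seminorm instead.
\end{definition}

If $\alpha>\frac1q$, such a function has a continuous representative, for which
\begin{equation}\label{eq:morrey}
  \norm{F(b)-F(a)}_Y\le C(\alpha,q)\,(b-a)^{\alpha-1/q}
  \norm F_{\dot W^{\alpha,q}([a,b])}
\end{equation}
by~\cite[Corollary~26]{Sim90}. Scaling shows that the constant does not depend
on the interval. The hypothesis $\cA\in\dot W^{\alpha,q}$ is always understood
to mean that $\cA$ is this continuous representative. This convention is
explicit in~\cite{DieZac17} and implicit in~\cite{Fac18}, and it is needed for
statements about individual times.

For $\tau\in[0,T]$ we define the \emph{stopped family}
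$\cA^\tau\colon\IR\to\cB(V,W)$ by
\[
  \cA^\tau(t)=
  \begin{cases}
    \cA(0)&\text{for }t\le0,\\
    \cA(t)&\text{for }0\le t\le\tau,\\
    \cA(\tau)&\text{for }t\ge\tau .
  \end{cases}
\]

\begin{proposition}\label{prop:small}
Let $\alpha\in(\beta,1)$ and $q=\max\{p,\frac1\beta\}$, where $\frac10=\infty$.
Suppose that $L=\norm\cA_{\dot W^{\alpha,q}([0,T])}$ is finite. There are
$C_1,\kappa>0$, depending only on $p$, $T$, $\alpha$ and $\theta$, with the
following property. If $0\le\sigma\le\tau\le T$ and $\tau-\sigma\le\delta\le1$,
then $B=\cA^\tau-\cA^\sigma$ satisfies
\[
  \norm B_\infty+\norm B_{\IH^\beta(V)\to\IH^\beta(W)}\le C_1L\delta^\kappa .
\]
\end{proposition}

\begin{proof}
Put $\gamma=\alpha-\frac1q\ge\alpha-\beta>0$. Every value of $B$ has the form
$\cA(t)-\cA(\sigma)$ with $t\in[\sigma,\tau]$, so
$\norm B_\infty\lesssim L\delta^\gamma$ by~\eqref{eq:morrey}. If $\beta=0$, then
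$\IH^\beta=L^p$ and we are done.

Let $\beta>0$, so that $q<\infty$. Put
\[
  \rho(t)=\mathbf 1_{[0,T]}(t)\int_0^T
  \frac{\norm{\cA(t)-\cA(s)}^q}{\abs{t-s}^{1+\alpha q}}\dd s,
  \qquad\text{so that}\qquad\norm\rho_{L^1(\IR)}=L^q .
\]
For $t\in\IR$ and $h>0$ the difference $B(t)-B(t-h)$ is zero if $[t-h,t]$ misses
$[\sigma,\tau]$. Otherwise it equals $\cA(b)-\cA(a)$, where $[a,b]$ is the
intersection of the two intervals. Thus~\eqref{eq:morrey} gives
\[
  \norm{B(t)-B(t-h)}\lesssim\min\{h,\delta\}^\gamma\,
  (\mathbf 1_{[0,h]}*\rho)(t)^{1/q}.
\]
Since $\gamma+\frac1q=\alpha>\beta$, we can fix $r\in(q,\infty)$ with
$\kappa\coloneqq\gamma+\frac1r-\beta>0$. Then $r>p$ and $\frac1r<\beta$. By
Young's inequality,
$\norm{\mathbf 1_{[0,h]}*\rho}_{L^{r/q}}\le h^{q/r}L^q$. Hence
\[
  N_r(B)\lesssim L\int_0^\infty\min\{h,\delta\}^\gamma\,h^{\frac1r-\beta}
  \frac{\dd h}h
  =L\Bigl(\frac1\kappa+\frac1{\beta-1/r}\Bigr)\delta^\kappa .
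\]
As $\delta^\gamma\le\delta^\kappa$, Lemma~\ref{lem:product} finishes the proof.
\end{proof}

\section{The Maximal Regularity Theorem}\label{sec:main}

To handle initial and final values we use the trace description of real
interpolation spaces~\cite[Proposition~1.2.10]{Lun95}. After a cut-off it reads,
for $A=A(t)$,
\begin{equation}\label{eq:trace}
  (D(A),X)_{1/p,p}
  =\{v(0):v\in W^{1,p}([0,1];X)\cap L^p([0,1];X_{1,A})\}.
\end{equation}
Moreover, for a given trace $x$ one can choose $v$ with $v(1)=0$ and
$\norm{\dot v}_{L^p}+\norm{Av}_{L^p}\le C(p,M)\norm x_{(D(A),X)_{1/p,p}}$. The
device of combining this with a constant continuation of the operators comes
from~\cite[Section~6]{DieZac17} and~\cite[Proposition~5.3]{Fac18}.

\begin{theorem}[{Fackler~\cite[Theorem~5.5]{Fac18}}]\label{thm:mr}
Let $X$ be a UMD space, $T>0$, $\theta\in(0,1]$ and $p\in(1,\infty)$. Let
$(A(t))_{t\in[0,T]}$ be uniformly $\cR$-sectorial and $\theta$-stable. Suppose
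that $\cA\in\dot W^{\alpha,q}([0,T];\cB(V,W))$ for some $\alpha\in(1-\theta,1)$,
where
\begin{enumerate}[label=\normalfont(\alph*)]
  \item $q=\frac1{1-\theta}$ if $p<\frac1{1-\theta}$,
  \item $q=p$ if $p\ge\frac1{1-\theta}$.
\end{enumerate}
Then~\eqref{eq:nacp} has maximal $L^p$-regularity, and
$u(t)\in(D(A(t)),X)_{1/p,p}$ for every $t\in[0,T]$. Apart from $X$ and $p$, the
constant in~\eqref{eq:mr} depends only on $T$, $\alpha$, $\theta$, $K$, $M$ and
$L=\norm\cA_{\dot W^{\alpha,q}([0,T])}$.
\end{theorem}

\begin{proof}
Fix $\delta\in(0,1]$ with $C_0C_1L\delta^\kappa\le\frac12$. By
Propositions~\ref{prop:frozen} and~\ref{prop:small}, for all
$\sigma,\tau\in[0,T]$ with $0\le\tau-\sigma\le\delta$ we have
\begin{equation}\label{eq:contraction}
  \norm{G_\sigma(\cA^\tau-\cA^\sigma)}\le\tfrac12
  \qquad\text{both on }\cE\text{ and on }L^p(V).
\end{equation}
We treat~\eqref{eq:nacp} on $[0,T']$ for an arbitrary $T'\in(0,T]$. Put
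$n=\lceil T/\delta\rceil$, $t_k=kT'/n$ and $B_k=\cA^{t_{k+1}}-\cA^{t_k}$.

\emph{Uniqueness.} Let $u$ be a solution on $[0,T']$ with $f=0$ and $u_0=0$.
Since $\cA(\cdot)^{-1}$ is continuous with values in $\cB(W,V)$, the function
$u=-\cA(\cdot)^{-1}\dot u$ lies in $L^p([0,T'];V)$. Suppose that $u(t_k)=0$ for
some $k<n$, and let $v\in L^p(V)$ equal $u$ on $[t_k,t_{k+1}]$ and zero
elsewhere. On this interval $\dot u+\cA(t_k)u=-B_kv$. Variation of constants in
$X_{-1,A(t_k)}$ shows that $v=-G_{t_k}B_kv$ there. Now~\eqref{eq:contraction}
gives $\norm v_{L^p(V)}\le\frac12\norm v_{L^p(V)}$, so $v=0$. By induction
$u=0$.

\emph{Existence.} By~\eqref{eq:trace} and a reflection there is a function
$\psi$ on $[-1,0]$ with $\psi(-1)=0$, $\psi(0)=u_0$ and
$\norm{\dot\psi}_{L^p}+\norm{A(0)\psi}_{L^p}\lesssim
\norm{u_0}_{(D(A(0)),X)_{1/p,p}}$. Extend $f$ to $F\in L^p(X)$ by
$\dot\psi+A(0)\psi$ on $(-1,0)$ and by zero on $(T,T+1)$. By
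Proposition~\ref{prop:frozen} and~\eqref{eq:contraction} we can define
$w_0,\dots,w_n\in\cE$ by
\[
  w_0=G_0F,\qquad w_{k+1}=(\Id+G_{t_k}B_k)^{-1}w_k,
\]
and $\norm{w_n}_\cE\le2^nC_0\norm F_{L^p(X)}$. We claim that
\begin{equation}\label{eq:induction}
  \dot w_k+\cA^{t_k}w_k=F\quad\text{a.e.\ on }I,\qquad w_k(0)=u_0 .
\end{equation}
This holds for $k=0$, because $\cA^0\equiv\cA(0)$ and $w_0=\psi$ on $[-1,0]$ by
variation of constants. Assume it for some $k<n$ and consider
\[
  d=w_{k+1}-w_k=-G_{t_k}B_kw_{k+1}.
\]
Since $B_k$ vanishes on $[-1,t_k]$, so does $d$. In particular $d(0)=0$. To the
right of $t_k$ we have $\cA^{t_k}\equiv\cA(t_k)$. Therefore, almost everywhere
on $I$,
\[
  \dot d+\cA^{t_k}d=\dot d+\cA(t_k)d=-B_kw_{k+1}.
\]
Adding this to~\eqref{eq:induction} proves the claim for $k+1$.

For $k=n$ we obtain $\cA^{T'}w_n=F-\dot w_n\in L^p(X)$. By~\eqref{eq:domain},
$w_n$ is a solution of~\eqref{eq:nacp} on $[0,T']$. For $T'=T$ this is the
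desired solution $u$, and the bound for $\norm{w_n}_\cE$ yields~\eqref{eq:mr}.

\emph{Traces.} For general $T'$, uniqueness shows that $w_n=u$ on $[0,T']$. On
$(T',T'+1)$ the equation gives $w_n=A(T')^{-1}(F-\dot w_n)$, so there $w_n$ is
an $L^p$-function with values in $X_{1,A(T')}$. By~\eqref{eq:trace},
$u(T')=w_n(T')$ lies in $(D(A(T')),X)_{1/p,p}$.
\end{proof}

Beyond continuity, the time regularity of $\cA$ was used only to
obtain~\eqref{eq:contraction}. So the proof also covers a Dini condition of the
kind considered for forms in~\cite{HaaOuh15}.

\begin{corollary}
Let $\theta\in(0,1)$, and let $(A(t))_{t\in[0,T]}$ be uniformly $\cR$-sectorial
and $\theta$-stable on a UMD space. Suppose that
$\norm{\cA(t)-\cA(s)}\le\omega(\abs{t-s})$ for a non-decreasing function
$\omega\colon[0,T]\to[0,\infty)$ with
$\int_0^T\omega(h)h^{\theta-2}\dd h<\infty$. Then~\eqref{eq:nacp} has maximal
$L^p$-regularity for all $p\in(1,\infty)$.
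\end{corollary}

\begin{proof}
The hypothesis forces $\omega(\delta)\to0$ as $\delta\downarrow0$. For
$B=\cA^\tau-\cA^\sigma$ with $0\le\tau-\sigma\le\delta\le T$ we have
$\norm B_\infty\le\omega(\delta)$ and
$N_\infty(B)\le\int_0^\infty\omega(\min\{h,\delta\})h^{-1-\beta}\dd h$. The
integral tends to zero with $\delta$ by dominated convergence.
Lemma~\ref{lem:product} with $r=\infty$ and Proposition~\ref{prop:frozen}
give~\eqref{eq:contraction} for small $\delta$.
\end{proof}

Fackler's result for forms~\cite[Corollary~5.7]{Fac18} is not a special case of
Theorem~\ref{thm:mr}, because the form domain need not equal $X_{1/2,A(t)}$. It
follows from the same argument.

\begin{corollary}
Let $V\hookrightarrow H$ be a dense embedding of Hilbert spaces. Let
$\cA(t)\in\cB(V,V')$ be induced by uniformly bounded and uniformly coercive
forms on $V$, and let $A(t)$ be the part of $\cA(t)$ in $H$. If
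$\cA\in\dot W^{\alpha,\max\{p,2\}}([0,T];\cB(V,V'))$ for some
$\alpha\in(\frac12,1)$, then~\eqref{eq:nacp} has maximal $L^p$-regularity on
$H$.
\end{corollary}

\begin{proof}
Take $X=H$, $W=V'$ and $\theta=\beta=\frac12$. Then~\eqref{eq:domain} holds by
definition, and only Proposition~\ref{prop:frozen} has to be checked. The
operator $\cA(\sigma)$ on $V'$ and its parts in $H$ and $V$ are sectorial,
uniformly in $\sigma$, see~\cite[Chapter~1]{Ouh05}. On Hilbert spaces bounded
sets of operators are $\cR$-bounded, so~\ref{it:weis} applies to all three.
Hence $\Phi(iy)$ is bounded on $L^p(V')$, $L^p(H)$ and $L^p(V)$, and
$\Phi(1+iy)$ maps $L^p(V')$ into $L^p(V)$, with norms at most $Ce^{2\abs y}$.
Since $[V,V']_{1/2}=H$, Stein interpolation shows that $\Phi(\frac12)$ maps
$L^p(H)$ into $L^p(V)$ and $L^p(V')$ into $L^p(H)$. This is~\eqref{eq:mixed},
and the rest of the proof is unchanged.
\end{proof}

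\begin{thebibliography}{HHK06}
\footnotesize

\bibitem[AE16]{AusEge16}
P.~Auscher and M.~Egert, \emph{On non-autonomous maximal regularity for elliptic
operators in divergence form}, Arch. Math. \textbf{107} (2016), 271--284.

\bibitem[AO19]{AchOuh19}
M.~Achache and E.~M. Ouhabaz, \emph{Lions' maximal regularity problem with
$H^{1/2}$-regularity in time}, J. Differential Equations \textbf{266} (2019),
3654--3678.

\bibitem[AT87]{AcqTer87}
P.~Acquistapace and B.~Terreni, \emph{A unified approach to abstract linear
nonautonomous parabolic equations}, Rend. Sem. Mat. Univ. Padova \textbf{78}
(1987), 47--107.

\bibitem[Bec22]{Bec22}
S.~Bechtel, \emph{Weighted non-autonomous $L^q(L^p)$ maximal regularity for
complex systems under mixed regularity in space and time}, arXiv:2208.02527.

\bibitem[BL76]{BerLof76}
J.~Bergh and J.~L\"ofstr\"om, \emph{Interpolation spaces. An introduction},
Springer, Berlin, 1976.

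\bibitem[DV87]{DorVen87}
G.~Dore and A.~Venni, \emph{On the closedness of the sum of two closed
operators}, Math. Z. \textbf{196} (1987), 189--201.

\bibitem[DZ17]{DieZac17}
D.~Dier and R.~Zacher, \emph{Non-autonomous maximal regularity in Hilbert
spaces}, J. Evol. Equ. \textbf{17} (2017), 883--907.

\bibitem[Fac17]{Fac17}
S.~Fackler, \emph{J.-L. Lions' problem concerning maximal regularity of
equations governed by non-autonomous forms}, Ann. Inst. H. Poincar\'e Anal. Non
Lin\'eaire \textbf{34} (2017), 699--709.

\bibitem[Fac18]{Fac18}
S.~Fackler, \emph{Nonautonomous maximal $L^p$-regularity under fractional
Sobolev regularity in time}, Anal. PDE \textbf{11} (2018), 1143--1169. Numbered
statements refer to the preprint of November 2016, arXiv:1611.09064.

\bibitem[HHK06]{HHK06}
B.~H. Haak, M.~Haase and P.~C. Kunstmann, \emph{Perturbation, interpolation, and
maximal regularity}, Adv. Differential Equations \textbf{11} (2006), 201--240.

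\bibitem[HM00]{HieMon00}
M.~Hieber and S.~Monniaux, \emph{Pseudo-differential operators and maximal
regularity results for non-autonomous parabolic equations}, Proc. Amer. Math.
Soc. \textbf{128} (2000), 1047--1053.

\bibitem[HO15]{HaaOuh15}
B.~H. Haak and E.~M. Ouhabaz, \emph{Maximal regularity for non-autonomous
evolution equations}, Math. Ann. \textbf{363} (2015), 1117--1145.

\bibitem[HP08]{HytPor08}
T.~Hyt\"onen and P.~Portal, \emph{Vector-valued multiparameter singular
integrals and pseudodifferential operators}, Adv. Math. \textbf{217} (2008),
519--536.

\bibitem[Lun95]{Lun95}
A.~Lunardi, \emph{Analytic semigroups and optimal regularity in parabolic
problems}, Birkh\"auser, Basel, 1995.

\bibitem[Nie26]{Nie26}
L.~Niebel, \emph{Lions' maximal regularity problem for divergence-form
differential operators: failure at the $\frac12$-H\"older endpoint},
arXiv:2608.11194.

\bibitem[Ouh05]{Ouh05}
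E.~M. Ouhabaz, \emph{Analysis of heat equations on domains}, Princeton
University Press, Princeton, 2005.

\bibitem[PS01]{PruSch01}
J.~Pr\"uss and R.~Schnaubelt, \emph{Solvability and maximal regularity of
parabolic evolution equations with coefficients continuous in time}, J. Math.
Anal. Appl. \textbf{256} (2001), 405--430.

\bibitem[P\v{S}06]{PorStr06}
P.~Portal and \v{Z}.~\v{S}trkalj, \emph{Pseudodifferential operators on Bochner
spaces and an application}, Math. Z. \textbf{253} (2006), 805--819.

\bibitem[Sim90]{Sim90}
J.~Simon, \emph{Sobolev, Besov and Nikolskii fractional spaces: imbeddings and
comparisons for vector valued spaces on an interval}, Ann. Mat. Pura Appl. (4)
\textbf{157} (1990), 117--148.

\bibitem[SKM93]{SKM93}
S.~G. Samko, A.~A. Kilbas and O.~I. Marichev, \emph{Fractional integrals and
derivatives. Theory and applications}, Gordon and Breach, Yverdon, 1993.

\bibitem[Voi92]{Voi92}
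J.~Voigt, \emph{Abstract Stein interpolation}, Math. Nachr. \textbf{157} (1992),
197--199.

\bibitem[Wei01]{Wei01}
L.~Weis, \emph{Operator-valued Fourier multiplier theorems and maximal
$L_p$-regularity}, Math. Ann. \textbf{319} (2001), 735--758.

\end{thebibliography}

\end{document}
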